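\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{stm}[thm]{Statement}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\pr}{\mathrm{pr}}

\title{Zariski's main theorem for invariants\\ and the finiteness of quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

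\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a flat group scheme of finite type over a Noetherian scheme $S$, acting on an $S$-scheme $X$ of finite type. Let $\varphi:X\to Y$ be an invariant morphism with $\cO_Y=(\varphi_*\cO_X)^G$. Without assuming reductivity, we determine when $Y$ is of finite type and the invariants of all coherent sheaves are coherent. This happens exactly when $\varphi$ universally maps $G$-stable closed sets to closed sets. For surjective $\varphi$, the condition can be tested after base change to $X$.

We then prove that a geometric quotient of finite type exists as soon as some invariant morphism separates the orbits. If $X$ is normal, then $Y$ is of finite type near every point whose geometric fiber is nonempty and has finitely many closed orbits. For a graded algebra, the invariants and all modules of covariants are finitely generated if and only if the origin is the only closed orbit in the null cone. Finally, we show that Fogarty's theorem on orbit spaces, in the form recorded by Hashimoto, is false.
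\end{abstract}

\section{Introduction}

Our starting point is a statement of Fogarty \cite{Fo}, which we give in the form recorded in \cite[Theorem~1.1]{Ha}.

\begin{stm}\label{fogarty}
Suppose that a group scheme $G$ of finite type, with connected geometric fibers over an excellent scheme $S$, acts on an $S$-scheme $X$ of finite type. Then for every strict orbit space $\varphi:X\to Y$, the scheme $Y$ is of finite type over $S$, and $(\varphi_*\cF)^G$ is coherent for every coherent $(G,\cO_X)$-module $\cF$.
\end{stm}

Recall that an invariant morphism $\varphi$ is a \emph{geometric quotient} if it is surjective and submersive, its geometric fibers are orbits, and $\cO_Y=(\varphi_*\cO_X)^G$ \cite[Definition~0.6]{GIT}. By a \emph{strict orbit space} we mean the same, except that $\cO_Y$ need only be a subsheaf of $(\varphi_*\cO_X)^G$.

Hashimoto \cite{Ha} was unable to follow the proof of Statement~\ref{fogarty}. He established its conclusion over any Noetherian base when $G$ is flat and $\varphi$ is universally submersive. The same conclusion is the finiteness theorem for quotients by reductive groups, due to Hilbert, Nagata \cite{Na2}, Seshadri \cite{Se} and, for adequate moduli spaces, Alper \cite{Al}. It fails for general actions by Nagata's counterexample to Hilbert's fourteenth problem \cite{Na1}. Our aim is to find exactly the actions for which it holds.

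In the rest of the introduction, $S$ is a Noetherian scheme, $G$ is a flat $S$-group scheme of finite type, and $X$ is a $G$-scheme of finite type over $S$. We call an invariant $S$-morphism $\varphi:X\to Y$ \emph{universally $G$-closed} if, for every $Y'\to Y$, each $G$-stable closed subset of $X\times_YY'$ has closed image in $Y'$.

\begin{thm}\label{main}
Let $\varphi:X\to Y$ be an invariant morphism to an arbitrary $S$-scheme, with $\cO_Y=(\varphi_*\cO_X)^G$. The following are equivalent.
\begin{enumerate}
\item[\rm(1)] $Y$ is of finite type over $S$, and $(\varphi_*\cF)^G$ is coherent for every coherent $(G,\cO_X)$-module $\cF$.
\item[\rm(2)] $\varphi$ is universally $G$-closed.
\item[\rm(3)] $\varphi$ is surjective, and the second projection $X\times_YX\to X$ is universally $G$-closed for the action on the first factor.
\end{enumerate}
\end{thm}

Apart from surjectivity, (3) involves only the equivalence relation $X\times_YX$. In particular, it holds if the geometric fibers are orbits. For geometric quotients we prove more, namely an existence theorem.

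\begin{thm}\label{quotient}
Let $\psi:X\to Z$ be an invariant morphism to an arbitrary $S$-scheme. Assume that the image of $G\times_SX\to X\times_ZX$ is closed and that each geometric fiber of $\psi$ has finitely many orbits. \textup(Both hold if $\psi$ separates the orbits of geometric points.\textup) Then $\psi$ factors through a geometric quotient $\varphi:X\to Y$. The morphism $\varphi$ is universally open, $Y$ is quasi-affine over $Z$, and {\rm(1)} of Theorem~{\rm\ref{main}} holds.
\end{thm}

Thus, for flat $G$, every geometric quotient is of finite type and universally submersive, and the submersiveness axiom follows from the other axioms. Likewise, every coarse moduli scheme of an Artin stack of finite type is of finite type, whatever the stabilizers are (Corollary~\ref{coarse}). Statement~\ref{fogarty} itself fails in two ways: for geometric quotients by non-flat groups, and for strict orbit spaces of the trivial group (Section~\ref{examples}).

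If $X$ is normal, a condition on one fiber suffices. The next theorem is an analogue of Zariski's main theorem, with an isolated closed orbit in place of an isolated point.

\begin{thm}\label{normal}
Assume that $X$ is normal, and let $\varphi:X\to Y$ be invariant with $\cO_Y=(\varphi_*\cO_X)^G$. Let $y\in Y$. Suppose that the fiber $X_y$ contains a nonempty $G$-stable open subset $U$ such that $U\otimes\overline{\kappa(y)}$ has only finitely many relatively closed orbits. Then some open neighborhood of $y$ is of finite type over $S$.
\end{thm}

For graded algebras, which are the classical setting of Hilbert's problem, one fiber decides everything, and normality is not needed.

\begin{thm}\label{cone}
Let $S=\Spec R$ and $G$ be affine. Let $C=\bigoplus_{n\geq0}C_n$ be a finitely generated graded $G$-algebra with $C_0=R$. Set $B=C^G$, and let $N=V(B_+C)\subset\Spec C$ be the null cone. The following are equivalent.
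\begin{enumerate}
\item[\rm(1)] For every algebraically closed field $K$ over $R$, the closure of each $G_K$-orbit in $N_K$ contains the origin.
\item[\rm(2)] $B$ is a finitely generated $R$-algebra, and $M^G$ is a finite $B$-module for every $(G,C)$-module $M$ that is finite over $C$.
\end{enumerate}
\end{thm}

In particular, let any linear algebraic group over an algebraically closed field act linearly on a finite-dimensional vector space. If the invariants separate the origin from every other closed orbit, then they are finitely generated. Nagata's theorem \cite{Na2} requires a separation property in all representations of $G$, which forces $G$ to be reductive. Here it is required only in the given one. The assertion on modules is essential for the converse: for the standard action of $\Ga$ on the plane, $B$ is a polynomial ring, but (1) fails.

All four theorems rest on Theorem~\ref{key}. We put the closures of the general orbits into a flat family over a projective parameter space $P$. Its image in $P$ is open by flatness, and it meets a special fiber of $P$ in a closed set by hypothesis. Over a henselian base that fiber is connected, so the family is faithfully flat, and finiteness follows. Neither excellence nor Onoda's results \cite{On}, both of which enter the proof in \cite{Ha}, are used.

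The closest earlier results are the following. Alper \cite[Section~6]{Al} proves that the target of a universally submersive morphism from a scheme of finite type is of finite type, provided that the target is already known to be Noetherian and $S$ is universally catenary and Nagata. Mumford \cite[Proposition~0.2]{GIT} recognizes geometric quotients under normality assumptions. Koll\'ar \cite[Theorem~3.13]{Ko} constructs them from approximate quotients for proper actions. The theorem of Keel and Mori \cite{KM,Ry} needs no morphism $\psi$, but requires a finite stabilizer, so neither it nor Theorem~\ref{quotient} contains the other. For non-reductive invariants, a criterion of another kind, in terms of boundary divisors, is given in \cite{DK}, and the geometry of $\Spec C^G$ is studied in \cite{DuK}. Rydh has announced a theory of topological moduli spaces (see the mention in \cite{BDP}), which I have not seen.

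Several ideas are borrowed. Lemma~\ref{approx} and the use of Noetherian induction on sheaves come from \cite{Fo,Ha}. Families of orbit closures are a classical tool; see for instance \cite{BS}. Zhang \cite{Zh} has recently played their flatness against universal closedness in the same way, in order to count open substacks. That coherence of direct images forces universal closedness is known in closely related settings (compare \cite{HLP}), and I claim no novelty for that implication.

\section{The key theorem --- the integral case}

A \emph{stack} will be a quasi-separated algebraic stack in the sense of \cite{SP}. An action as in the introduction gives a stack $\cX=[X/G]$ of finite type over $S$, and $X\to\cX$ is faithfully flat of finite type. The closed subsets of $\cX$ are the $G$-stable closed subsets of $X$, and its coherent sheaves are the coherent $(G,\cO_X)$-modules. An invariant morphism $\varphi:X\to Y$ is a morphism $f:\cX\to Y$, and $f_*\cF=(\varphi_*\cF)^G$. It is universally $G$-closed if and only if $f$ is universally closed.

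Any morphism from a Noetherian stack to a scheme is quasi-compact and quasi-separated. So its direct image preserves quasi-coherence and commutes with flat base change. Set-theoretic images commute with every base change. Hence universal closedness descends along universally submersive morphisms, for example along field extensions and fppf covers. Irreducible components carry the reduced structure. On a reduced Noetherian stack, the \emph{torsion} of a coherent sheaf is its largest coherent subsheaf with nowhere dense support.

\begin{lmm}\label{test}
{\rm(1)} Let $f:\cX\to Z$ be of finite type, with $Z$ a Noetherian scheme. If $\cX\times\bA^n\to Z\times\bA^n$ is closed for all $n$, then $f$ is universally closed.

{\rm(2)} Let $\cK$ be a stack of finite type over a field $k$. If $\cK_K$ has finitely many closed points for some algebraically closed $K\supset k$, then $\cK$ is universally closed over $k$.
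\end{lmm}

\begin{proof}
(1) This is a standard limit argument. We may assume that $Z$ is affine. Write an affine $Z$-scheme $T$ as a limit of affine $Z$-schemes $T_i$ of finite type. Each $f_{T_i}$ is closed, since $T_i$ is closed in some $Z\times\bA^n$. Let $W\subset\cX_T$ be closed, and let $t\notin f_T(W)$. The fiber over $t$ lies in a quasi-compact open set $\cU$ disjoint from $W$. As $\cU$ comes from some $\cX_{T_i}$, the set $f_T(\cX_T\setminus\cU)$ is closed. It contains $f_T(W)$ but not $t$.

(2) We may assume that $k=K$. The closed points $x_1,\dots,x_r$ are $K$-rational, and each nonempty closed subset contains one of them. Let $W\subset\cK\times\bA^n$ be closed. Its image in $\bA^n$ is constructible, and has the same $K$-points as the closed set $\bigcup_i\{t\mid(x_i,t)\in W\}$. So the two sets coincide, and (1) applies.
\end{proof}

The next lemma constructs the flat family of orbit closures.

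\begin{lmm}\label{model}
Let $\cW$ be an integral stack of finite type over a Noetherian scheme $Z$. There exist an integral projective $Z$-scheme $P$ and an integral closed substack $\cV\subset\cW\times_ZP$, with projections
\[
\cW\xleftarrow{\ p\ }\cV\xrightarrow{\ q\ }P,
\]
such that $p$ is surjective and $q$ is flat. Moreover, there is a nonempty open substack $\cU\subset\cV$ such that $p|_{\cU}$ is an open immersion and $q$ makes $\cU$ a gerbe over an open subscheme $M\subset P$.
\end{lmm}

\begin{proof}
A reduced Noetherian stack has a dense open substack that is an fppf gerbe over an algebraic space; see \cite[(11.5)]{LMB} or \cite[Tag~06RC]{SP}. Let $\cU\to M$ be such a gerbe for $\cW$. By descent, $M$ is integral, quasi-separated and of finite type over $Z$. After shrinking, $M$ is an affine scheme lying over an affine open subset of $Z$. It is then a dense open subscheme of an integral projective $Z$-scheme $P_0$. Let $\cV_0\subset\cW\times_ZP_0$ be the closure of the graph of $\cU\to P_0$.

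The morphism $\cV_0\to P_0$ is flat over a dense open subset of $P_0$. By the flattening theorem \cite[I, (5.2.2)]{RG}, there is a blowing up $P\to P_0$, with center outside this subset, for which the strict transform $\cV$ of $\cV_0$ is flat over $P$. Here we apply the theorem to a smooth affine cover of $\cV_0$, using that strict transforms commute with smooth pullback. Shrink $M$ so that it avoids the center. The morphism $p$ is proper and dominant, hence surjective.
\end{proof}

In the rest of this section, $Z$ is an affine Noetherian scheme and $z\in Z$. We put $Z^h=\Spec\cO_{Z,z}^h$, and a superscript $h$ denotes base change to $Z^h$. An \emph{\'etale neighborhood} is an affine \'etale $Z$-scheme $Z'$ with a point $z'$ over $z$ such that $\kappa(z')=\kappa(z)$. It has the same henselization, and a prime denotes base change to $Z'$. To \emph{shrink} $Z$ is to replace it by an affine open neighborhood of $z$.

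\begin{lmm}\label{branches}
Let $\cX$ be of finite type over $Z$. There is an \'etale neighborhood $(Z',z')$ such that $\cW\times_{Z'}Z^h$ is irreducible for every irreducible component $\cW$ of $\cX'$.
\end{lmm}

\begin{proof}
The finitely many generic points of the Noetherian stack $\cX^h$ have pairwise disjoint open neighborhoods. Choose $Z'$ so that these neighborhoods come from $\cX'$. Then the generic points of $\cX^h$ have distinct images in $\cX'$. By flatness, each generic point of $\cW\times_{Z'}Z^h$ lies over the generic point of $\cW$, and is a generic point of $\cX^h$. So $\cW\times_{Z'}Z^h$ is irreducible or empty. If it is empty, then the closure of the image of $\cW$ does not contain $z'$, and we discard $\cW$ by shrinking $Z'$.
\end{proof}

\begin{thm}\label{key}
Let $f:\cW\to Z$ be of finite type, with $\cW$ integral and $\cW^h$ irreducible. Assume that the fiber $\cW_z$ is nonempty and universally closed over $\kappa(z)$. Then the following hold after shrinking $Z$.
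\begin{enumerate}
\item[\rm(1)] $f(\cW)$ is closed, and $\cW\to f(\cW)$ is universally submersive.
\item[\rm(2)] $f_*\cF$ is coherent for every torsion-free coherent sheaf $\cF$ on $\cW$.
\item[\rm(3)] If the diagonal $\cW\to\cW\times_Z\cW$ has closed image, then $f$ is universally closed.
\end{enumerate}
\end{thm}

\begin{proof}
Take $P$, $\cV$, $\cU$ and $M$ as in Lemma~\ref{model}. We first show that $q$ is surjective after shrinking $Z$.

Since $Z^h\to Z$ is flat, $\cU^h$ is a dense open substack of $\cW^h$, and $M^h$ is dense in $P^h$. As $\cU^h\to M^h$ is surjective, $P^h$ is irreducible. A connected proper scheme over a henselian local ring has connected closed fiber \cite[(18.5.19)]{EGA}. Hence $P_z$ is connected.

The set $q(\cV)$ is open, because $q$ is flat of finite type. Its intersection with $P_z$ is the image of the closed subset $\cV_z$ of $\cW_z\times_{\kappa(z)}P_z$. This image is closed by assumption, and it is nonempty because $p$ is surjective. So $q(\cV)\supset P_z$. The image of $P\setminus q(\cV)$ in $Z$ is closed and does not contain $z$. After shrinking $Z$, the morphism $q$ is therefore faithfully flat.

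(1) Now $f(\cW)$ is the image of $P$, so it is closed. The composite $\cV\to P\to f(\cW)$ of an fppf cover and a proper surjection is universally submersive, and it factors through $\cW$.

(2) Let $\cE$ be $p^*\cF$ modulo torsion. Restriction to $\cU$ shows that $\Gamma(\cW,\cF)\to\Gamma(\cV,\cE)$ is injective. As $P$ is projective over $Z$, it suffices to show that $q_*\cE$ is coherent. Let $\Spec D\subset P$ be a nonempty affine open subset, with inverse image $\cV_D$, and set $H=\Gamma(\cV_D,\cE)$. We show that $H$ is a finite $D$-module.

Let $L$ be the fraction field of $D$, and let $\cG=\cU\times_M\Spec L$. Sections of a torsion-free sheaf on $\cV_D$ are determined by their restrictions to $\cG$. After a finite extension of $L$, the gerbe $\cG$ becomes the classifying stack of a group, and taking sections becomes taking invariants. It follows that $\Gamma(\cG,\cO)=L$, and that
\begin{equation}\label{inj}
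\Gamma(\cG,\cE)\otimes_L\cO_{\cG}\longrightarrow\cE|_{\cG}
\end{equation}
is injective. In particular $\Gamma(\cV_D,\cO)\subset L$. Let $\Spec C\to\cV_D$ be a smooth cover. If $b/a$ is a regular function on $\cV_D$, with $a,b\in D$, then $b\in aC\cap D=aD$ by faithful flatness. Thus $\Gamma(\cV_D,\cO)=D$.

Since $\cV_D$ is Noetherian, the subsheaf $\cE_0\subset\cE|_{\cV_D}$ generated by $H$ is generated by finitely many $s_1,\dots,s_r\in H$. Number them so that $s_1,\dots,s_m$ form a maximal $L$-linearly independent subset in $\Gamma(\cG,\cE)$. By \eqref{inj}, the map $(s_1,\dots,s_m):\cO^m\to\cE_0$ is injective. Choose $0\neq a\in D$ with $as_j\in Ds_1+\dots+Ds_m$ for all $j$. Then multiplication by $a$ embeds $\cE_0$ in $\cO^m$. Hence $H=\Gamma(\cV_D,\cE_0)$ embeds in $\Gamma(\cV_D,\cO^m)=D^m$, and so it is finite.

(3) The image of the diagonal $\cV\to\cV\times_P\cV$ is the inverse image of that of $\cW\to\cW\times_Z\cW$, so it is closed. It contains $\cU\times_M\cU$, because $\cU$ is a gerbe over $M$. This open substack is dense in $\cV\times_P\cV$, because both projections to $\cV$ are flat. So the diagonal of $q$ is surjective. Thus $q$ is universally bijective and universally open, and hence universally closed. Therefore $\cV\to Z$ is universally closed. Since $p$ is surjective, so is $f$.
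\end{proof}

\section{The general case}

Our goal here is Theorem~\ref{main}. We start with a target that is known to be Noetherian.

\begin{prp}\label{coherence}
Let $f:\cX\to Z$ be a morphism of finite type from a stack to a Noetherian scheme. Then $f$ is universally closed if and only if $f_*\cF$ is coherent for every coherent $\cF$.
\end{prp}

\begin{proof}
Assume that $f$ is universally closed. By Noetherian induction, we may assume that coherence is known on every closed substack other than $\cX$. Since $f_*$ is left exact and $Z$ is Noetherian, the class of coherent sheaves with coherent direct image is closed under extensions and subsheaves. Filtering $\cF$ by the powers of the nilradical, we may assume that $\cX$ is reduced. The torsion of $\cF$ is then a sheaf on a smaller closed substack, so we may assume that $\cF$ is torsion-free.

Coherence of $f_*\cF$ is \'etale local on $Z$. So we may fix $z\in Z$ and assume that $Z$ is affine and is itself a neighborhood as in Lemma~\ref{branches}. For each component $\cW$ of $\cX$, the closure of $f(\cW)$ contains $z$. As $f$ is closed, $\cW_z$ is nonempty. The sheaf $\cF$ embeds in the direct sum of the sheaves $\cF|_{\cW}$ modulo torsion. By Theorem~\ref{key}(2), $f_*\cF$ is coherent near $z$.

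Conversely, assume that $f_*$ preserves coherence. By Lemma~\ref{test}(1), it is enough to show that each integral closed substack $\cW\subset\cX\times\bP^n$ has closed image in $Z\times\bP^n$. Apply Lemma~\ref{model} to $\cW\to Z\times\bP^n$, and put $P^\circ=q(\cV)$. It suffices to prove that $P^\circ=P$. Note that $\cV\to\cX$ is projective and $\cV\to P^\circ$ is faithfully flat. Hence, for a coherent sheaf $\cE$ on $P$, the direct image of $\cE|_{P^\circ}$ on $Z$ embeds in that of $q^*\cE$, and is coherent.

Suppose that $w$ is a closed point of $P$ outside $P^\circ$. Choose a closed point $\gamma$ of the nonempty scheme $P^\circ\times_P\Spec\cO_{P,w}$, and let $T$ be its reduced closure in $P$. The generic point of $\Spec\cO_{T,w}$ is open and is not $w$, so $\cO_{T,w}$ has dimension one. Replace $Z$ by an affine neighborhood $\Spec A$ of the image of $w$. We have an exact sequence
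\[
\Gamma(T\setminus\{w\},\cO_T)\longrightarrow H^1_w(\cO_T)=\kappa(\gamma)/\cO_{T,w}\longrightarrow H^1(T,\cO_T).
\]
The left term lies in $\Gamma(T\cap P^\circ,\cO_T)$, so it is finite over $A$. The right term is finite by properness. So the fraction field of $\cO_{T,w}$ is finite over $\cO_{T,w}$, which is absurd.
\end{proof}

From now on, $S$ is a Noetherian scheme, $\cX$ is a stack of finite type over $S$, and $f:\cX\to Z$ is a morphism to an arbitrary $S$-scheme. The following observation is Fogarty's; compare \cite[Proposition~2.1]{Ha}.

\begin{lmm}\label{approx}
If $S=\Spec R$ and $Z=\Spec B$, then $\cX\times_B\cX=\cX\times_A\cX$ for some finitely generated $R$-subalgebra $A\subset B$.
\end{lmm}

\begin{proof}
The functions $b\otimes1-1\otimes b$, with $b\in B$, define $\cX\times_B\cX$ in the Noetherian stack $\cX\times_R\cX$. Finitely many of them suffice.
\end{proof}

Let $\pr:\cX\times_Z\cX\to\cX$ be the second projection. Its geometric fibers are the nonempty geometric fibers of $f$. We consider two conditions.
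\begin{enumerate}
\item[(A)] $\pr$ is universally closed.
\item[(B)] The diagonal $\cX\to\cX\times_Z\cX$ has closed image, and each geometric fiber of $\pr$ is universally closed over its base field.
\end{enumerate}
Both are stable under base change on $Z$, and both depend only on $\cX\times_Z\cX$.

\begin{lmm}\label{split}
Assume that $Z$ is affine and Noetherian, and that {\rm(A)} or {\rm(B)} holds. Then each $z\in Z$ has an \'etale neighborhood $(Z',z')$ such that $\cX'=\cX_1\amalg\cX_2$, where $\cX_1$ is universally closed over $Z'$ and $\cX_2$ has empty fiber over $z'$.
\end{lmm}

\begin{proof}
The morphism $f$ is of finite type. The fiber $\cX_z$ is universally closed over $\kappa(z)$, since it is empty or becomes a fiber of $\pr$ after a field extension. Replace $Z$ by a neighborhood as in Lemma~\ref{branches}. Let $\cX_1$ be the union of the components that meet $\cX_z$, and let $\cX_2$ be the union of the others. Shrink $Z$ so that the conclusions of Theorem~\ref{key} hold for each component $\cW$ of $\cX_1$.

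We claim that each such $\cW$ is universally closed over $Z$. Under (B), this is Theorem~\ref{key}(3). Under (A), consider the closed subscheme $V=f(\cW)$. The base change of $\cX\times_ZV\to V$ along the universally submersive morphism $\cW\to V$ is a base change of $\pr$. So $\cX\times_ZV$ is universally closed over $V$, and so is its closed substack $\cW$.

Hence $\cX_1$ is universally closed over $Z$. In particular $f(\cX_1\cap\cX_2)$ is closed, and it does not contain $z$. After shrinking $Z$, the sets $\cX_1$ and $\cX_2$ are disjoint. They are then open, and we regard them as open substacks.
\end{proof}

We obtain a Stein factorization without assuming that $f$ is closed.

\begin{thm}\label{stein}
Assume {\rm(A)} or {\rm(B)}. Then the image $Y$ of the canonical morphism $\cX\to\overline Y:=\Spec_Zf_*\cO_{\cX}$ is open and is of finite type over $S$. The induced morphism $\pi:\cX\to Y$ is universally closed, $\pi_*\cO_{\cX}=\cO_Y$, and $\pi_*$ preserves coherence.
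\end{thm}

\begin{proof}
Since $Y$ is quasi-compact, we may work locally and assume that $S$ and $Z$ are affine. Then $\overline Y=\Spec\Gamma(\cX,\cO)$ does not depend on $Z$. By Lemma~\ref{approx}, we may assume that $Z$ is of finite type over $S$.

For $z\in Z$, take $\cX'=\cX_1\amalg\cX_2$ as in Lemma~\ref{split}, and put $Y_i=\Spec\Gamma(\cX_i,\cO)$. By flat base change,
\[
\overline Y\times_ZZ'=Y_1\amalg Y_2,\qquad \cX\times_{\overline Y}Y_1=\cX_1 .
\]
By Proposition~\ref{coherence}, $Y_1$ is finite over $Z'$. The morphism $\cX_1\to Y_1$ is universally closed, because $\cX_1\to Z'$ is so and $Y_1\to Z'$ is separated. It is dominant, and hence surjective.

So the image of the \'etale morphism $Y_1\to\overline Y$ is an open set contained in $Y$, and it contains the image of $\cX_z$. As $z$ varies, we see that $Y$ is open and that the schemes $Y_1$ form an \'etale cover of $Y$. By descent, $Y$ is of finite type over $S$ and $\pi$ is universally closed. The equality $\pi_*\cO_{\cX}=\cO_Y$ holds by flat base change, and the last assertion follows from Proposition~\ref{coherence}.
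\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f:\cX=[X/G]\to Y$ be the induced morphism. Proposition~\ref{coherence} shows that (1) implies (2). Assume (2). Since $\cO_Y=f_*\cO_{\cX}$, the closed morphism $f$ is dominant, hence surjective. The rest of (3) follows by base change. Finally assume (3). Then $\cX\times_YX\to X$ is universally closed, so (A) holds by descent along $X\to\cX$. We have $\Spec_Yf_*\cO_{\cX}=Y$, and $f$ is surjective. So Theorem~\ref{stein} gives (1).
\end{proof}

\begin{rem}
The proof applies to any stack of finite type over $S$, with (A) in place of the second half of (3). An adequate moduli space $\cX\to Y$ is universally closed \cite[Theorem~5.3.1]{Al}. Working \'etale locally on $Y$, we recover the finiteness theorem of \cite[Section~6]{Al}.
\end{rem}

\section{Geometric quotients}

We keep the notation $S$, $\cX$ and $f:\cX\to Z$. We say that $f$ is \emph{geometrically injective} if its diagonal is surjective. Equivalently, for each algebraically closed field $K$, two objects of $\cX(K)$ with the same image in $Z(K)$ are isomorphic.

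\begin{thm}\label{zmt}
Assume that the diagonal $\cX\to\cX\times_Z\cX$ has closed image, and that each geometric fiber of $f$ has finitely many isomorphism classes of rational points. Then {\rm(B)} holds, and the morphism $\pi:\cX\to Y$ of Theorem~{\rm\ref{stein}} is geometrically injective and is a universal homeomorphism.
\end{thm}

\begin{proof}
Let $\cK$ be a fiber over an algebraically closed field $K$, and let $x\in\cK(K)$. The set $\{x\}$ is the inverse image under $(x,\mathrm{id}):\cK\to\cK\times_K\cK$ of the image of the diagonal, so it is closed. The complement of the finitely many $K$-points is thus open, and it is empty because it has no $K$-point. So $\cK$ is finite and discrete, and (B) holds by Lemma~\ref{test}(2).

The hypotheses pass from $f$ to $\pi$, since $\cX\times_Y\cX$ is a closed substack of $\cX\times_Z\cX$. They also pass to open substacks and to base changes. As $\pi$ is surjective and universally closed, it remains to show that it is geometrically injective. It suffices to show that $\cX_y\otimes\overline{\kappa(y)}$ is one point for each $y\in Y$. Indeed, this stack is then the surjective image of $\Spec\overline{\kappa(y)}$, so it remains one point over any larger field.

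Suppose that this fails for some $y$. Then $\cX_y$ is disconnected over a finite separable extension of $\kappa(y)$. After an \'etale base change, we may assume that $Y$ is affine and that $\cX_y$ has an open and closed subset $E$ with $\emptyset\neq E\neq\cX_y$. Choose an open substack $\cU\subset\cX$ with $\cU_y=E$, and apply Lemma~\ref{split} to $\cU\to Y$. After a further \'etale base change, we obtain an open substack $\cU_1\subset\cX$ that has fiber $E$ over $y$ and is universally closed over $Y$.

The image of the diagonal meets $\cU_1\times_Y\cX$ in a closed set, whose image under the closed projection $\cU_1\times_Y\cX\to\cX$ is $\cU_1$. So $\cU_1$ is open and closed in $\cX$. It defines an idempotent in $\Gamma(\cX,\cO)=\Gamma(Y,\cO)$ that is not constant on $\cX_y$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quotient}]
Apply Theorems~\ref{zmt} and~\ref{stein} to $[X/G]\to Z$, and let $\varphi$ be the composite $X\to[X/G]\to Y$. It is surjective and universally open, its geometric fibers are orbits, and $\cO_Y=(\varphi_*\cO_X)^G$. The Noetherian scheme $Y$ is open in $\overline Y$, so it is quasi-affine over $Z$.
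\end{proof}

\begin{crl}\label{coarse}
Assume that $f:\cX\to Z$ is geometrically injective, and that one of the following holds.
\begin{enumerate}
\item[\rm(a)] $f$ is surjective and $\cO_Z=f_*\cO_{\cX}$.
\item[\rm(b)] Every morphism from $\cX$ to an $S$-scheme factors uniquely through $f$.
\end{enumerate}
Then $Z$ is of finite type over $S$, $f$ is a universal homeomorphism, $\cO_Z=f_*\cO_{\cX}$, and $f_*$ preserves coherence.
\end{crl}

\begin{proof}
By Theorems~\ref{zmt} and~\ref{stein}, it suffices to show that $Y\to Z$ is an isomorphism. Under (a), we have $Y=\overline Y=Z$. Under (b), write $\pi=\sigma f$. By uniqueness, $\sigma:Z\to Y$ is a section of the separated morphism $Y\to Z$, so it is a closed immersion. Its ideal is zero because $\cO_Y=\pi_*\cO_{\cX}$.
\end{proof}

Case (a) contains all geometric quotients by flat group schemes of finite type, and case (b) contains all coarse moduli schemes.

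\begin{rem}
We also recover \cite[Theorem~1.2]{Ha}. If $X\to Z$ is a universally submersive strict orbit space, then the morphism $Y\to Z$ of Theorem~\ref{quotient} is a separated universal homeomorphism of finite type, and hence finite. As $\cO_Z$ is a subsheaf of the direct image of $\cO_Y$, the Artin--Tate lemma shows that $Z$ is of finite type.
\end{rem}

\section{Normal schemes}

On a normal stack the irreducible components are disjoint, and this takes the place of Lemma~\ref{split}.

\begin{proof}[Proof of Theorem~\ref{normal}]
We may assume that $S$ and $Y$ are affine. The stack $\cX=[X/G]$ is normal by flat descent, and $Y=\Spec\Gamma(\cX,\cO)$. Choose $A$ as in Lemma~\ref{approx}, put $Z=\Spec A$, and let $z$ be the image of $y$.

Let $\cU\subset\cX$ be an open substack whose fiber over $y$ is the image of $U$. Put $K=\overline{\kappa(y)}$ and choose $x\in\cU_y(K)$. Pulling back the equality $\cX\times_Z\cX=\cX\times_Y\cX$ along $x$, we get
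\[
\cU\times_Z\Spec K=\cU\times_Y\Spec K .
\]
This stack has finitely many closed points. So $\cU_z$ is universally closed over $\kappa(z)$ by Lemma~\ref{test}(2).

Take an \'etale neighborhood $(Z',z')$ for $\cX$ as in Lemma~\ref{branches}. Let $\cW$ be the component of $\cX'$ containing the lift of $x$ over $z'$. It is open and closed, since $\cX'$ is normal. The stack $\cW\cap\cU'$ satisfies the hypotheses of Theorem~\ref{key}. So, after shrinking $Z'$, the ring $\Gamma(\cW\cap\cU',\cO)$ is finite over $\Gamma(Z',\cO)$, and so is its subring $\Gamma(\cW,\cO)$.

By flat base change, $Y_1=\Spec\Gamma(\cW,\cO)$ is open and closed in $Y\times_ZZ'$. Thus $Y_1\to Y$ is \'etale, its image contains $y$, and $Y_1$ is of finite type over $S$. Its image is the required neighborhood.
\end{proof}

\begin{crl}
Let an affine algebraic group $G$ over an algebraically closed field $k$ act by graded automorphisms on a finitely generated normal domain $C=\bigoplus_{n\geq0}C_n$ with $C_0=k$. If some nonempty $G$-stable open subset of the null cone has only finitely many relatively closed orbits, then $B=C^G$ is finitely generated.
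\end{crl}

\begin{proof}
The localization of $B$ at $B_+$ is Noetherian by Theorem~\ref{normal}. So $B_+/B_+^2$ is finite-dimensional, and homogeneous lifts of a basis generate $B$.
\end{proof}

\section{Null cones}

In this section the notation is that of Theorem~\ref{cone}. We put $X=\Spec C$ and $\cX=[X/G]$. The grading defines an action $(s,x)\mapsto s\cdot x$ of the multiplicative monoid $\bA^1$ on $X$ that commutes with $G$. A \emph{cone} is a $\Gm$-stable subset.

Recall that a local domain is \emph{unibranch} if its normalization is local. This holds if and only if its henselization has irreducible spectrum \cite[(18.6.12)]{EGA}.

\begin{lmm}\label{unibranch}
Let $D=\bigoplus_{n\geq0}D_n$ be a graded domain such that $(D_0,\mathfrak m_0)$ is henselian local. Then $D$ is unibranch at $\mathfrak m_0+D_+$.
\end{lmm}

\begin{proof}
The normalization $\tilde D$ is nonnegatively graded \cite[V, \S1.8]{Bo}. The domain $\tilde D_0$ is integral over the henselian ring $D_0$, so it is local. A homogeneous element of $\tilde D_+$ satisfies a monic equation whose other coefficients lie in $D_+$. So a prime of $\tilde D$ over $\mathfrak m_0+D_+$ contains $\tilde D_+$, and there is only one such prime.
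\end{proof}

\begin{lmm}\label{cones}
Let $b_1,\dots,b_r\in B_+$ be homogeneous, and assume that condition {\rm(1)} of Theorem~{\rm\ref{cone}} holds with $V(b_1,\dots,b_r)$ in place of $N$. Then the morphism $(b_1,\dots,b_r):X\to Z=\bA^r_R$ maps each $G$-stable closed cone $W\subset X$ onto a closed set.
\end{lmm}

\begin{proof}
Let $\Gm$ act on $Z$ with weights $\deg b_i$, and let $f:\cX\to Z$ be the induced morphism. The image of $W$ is constructible, so we need only show that it is stable under specialization. By flatness, any specialization in $Z$ lifts after base change to the henselization of $R$ at a suitable prime. The hypothesis is preserved by this base change. So we may assume that $R$ is henselian local.

Let $z$ be the origin of the closed fiber of $Z$. Every nonempty closed cone in $Z$ contains $z$, and every nonempty closed cone in $X$ contains the origin of the closed fiber of $X$. The geometric fiber of $f$ over $z$ has a single closed point. So $\cX_z$ is universally closed by Lemma~\ref{test}(2).

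The irreducible components of the image of $W$ in $\cX$ are cones, since $\Gm$ is flat with geometrically irreducible fibers. Let $\cW$ be one of them, and let $V$ be the reduced closure of $f(\cW)$. Then $\cW_z\neq\emptyset$. The scheme $V$ is an integral cone, so it is unibranch at $z$ by Lemma~\ref{unibranch}.

Take $(Z',z')$ for $\cW$ as in Lemma~\ref{branches}, and a component $\cW_1$ of $\cW'$ that meets the fiber over $z'$. By Theorem~\ref{key}(1), after shrinking $Z'$, the image of $\cW_1$ in $Z'$ is closed. It is irreducible, contains $z'$, and dominates $V$. So it is an irreducible component of $V'=V\times_ZZ'$ through $z'$. There is only one such component, because $V$ is unibranch at $z$. Hence the image of $\cW'$ contains a neighborhood of $z'$ in $V'$, and $f(\cW)$ contains an open neighborhood $\Omega$ of $z$ in $V$.

It then contains the open cone $\Gm\cdot\Omega$. The complement of this set in $V$ is a closed cone that does not contain $z$, so it is empty. Thus $f(\cW)=V$.
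\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
Assume (1). Choose homogeneous $b_1,\dots,b_r\in B_+$ that generate the ideal $B_+C$, and let $f:\cX\to Z=\bA^r_R$ be as above. By Proposition~\ref{coherence}, it suffices to prove that $f$ is universally closed, for then $B$ and all the $M^G$ are finite over $R[b_1,\dots,b_r]$.

Let $W\subset X\times\bA^n$ be closed and $G$-stable. Give degree one to the coordinates of $\bA^n$ and to one more coordinate $t$. The set $\Gm\cdot(W\times\{1\})$ is closed in the open subset $t\neq0$ of $X\times\bA^n\times\bA^1$. So its closure $\hat W$ is a $G$-stable closed cone whose intersection with $t=1$ is $W$. Apply Lemma~\ref{cones} to $X\times\bA^{n+1}$, adding the $n+1$ new coordinates to the $b_i$. It shows that the image of $\hat W$ in $Z\times\bA^{n+1}$ is closed. Intersecting with $t=1$, we see that the image of $W$ in $Z\times\bA^n$ is closed. So $f$ is universally closed by Lemma~\ref{test}(1).

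Conversely, assume (2). By Theorem~\ref{main}, $X\to\Spec B$ is universally $G$-closed, and hence so is its base change $N_K\to\Spec K$. Let $O\subset N_K$ be the closure of the orbit of a point $v\in N(K)$. The set
\[
\{(x,s)\in N_K\times\bA^1\mid s\cdot x\in O\}
\]
is closed and $G$-stable, so its image in $\bA^1_K$ is closed. It contains $(s^{-1}\cdot v,s)$ for every $s\neq0$. Hence it contains a point $(x,0)$, and the origin $0\cdot x$ lies in $O$.
\end{proof}

\section{Counterexamples}\label{examples}

Let $k$ be an algebraically closed field. The first example contradicts Statement~\ref{fogarty} even for universally open geometric quotients. It also shows that flatness of $G$ cannot be dropped from Theorem~\ref{main} or Theorem~\ref{quotient}.

\begin{exm}
Let $R=k[x,\varepsilon]/(\varepsilon^2)$, and let $G=\Spec R[u]/(\varepsilon u)$ be the kernel of multiplication by $\varepsilon$ on $\Ga$. All its geometric fibers are $\Ga$. It acts by $t\mapsto t+u$ on the spectrum $X$ of
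\[
C=R[t]/(\varepsilon(xt-1))=k[x,t]\oplus\varepsilon\,k[x,x^{-1}] .
\]
We have $\Gamma(G\times_RX,\cO)=C\oplus u\,k[x,t,u]$. So $c_0+\varepsilon c_1$ is invariant if and only if $c_0(x,t+u)=c_0(x,t)$, and
\[
C^G=k[x]\oplus\varepsilon\,k[x,x^{-1}] .
\]
Let $\varphi:X\to Y=\Spec C^G$. Invariants commute with localization at invariant elements, so $\cO_Y=(\varphi_*\cO_X)^G$. On the reduced schemes, $\varphi$ is the projection $\bA^2\to\bA^1$. Hence $\varphi$ is a universally open geometric quotient. But the nilradical of $C^G$ is not finitely generated.
\end{exm}

The second example contradicts Statement~\ref{fogarty} for the trivial group acting on a smooth surface. So universal submersiveness, which is automatic for geometric quotients by flat groups, cannot be dropped for strict orbit spaces.

\begin{exm}
Put $C=k[x,y,(y-1)^{-1}]$ and $D=k+y(y-1)k[y]$, and let $B=D+xC$. The morphism $\varphi:\Spec C\to\Spec B$ is an isomorphism over $x\neq0$. Over the complement $\Spec D$, it is the map from $\bA^1\setminus\{1\}$ to the nodal curve obtained by identifying $0$ and $1$. So $\varphi$ is bijective on geometric points.

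We check that $\varphi(V(\mathfrak p))=V(\mathfrak p\cap B)$ for each prime $\mathfrak p$ of $C$. This is clear over $x\neq0$, and also if $\mathfrak p=0$ or $\mathfrak p=xC$. Otherwise the image $I$ of $\mathfrak p$ in $C/xC$ is nonzero, and the image of $\mathfrak p\cap B$ in $D$ is $I\cap D$. The set $V(I\cap D)$ is the closure of $\varphi(V(I))$, and $\varphi(V(I))$ is a finite set of closed points. So the equality holds over $\Spec D$ too.

Thus $\varphi$ is a homeomorphism, and it is a strict orbit space for the trivial group. But $B$ is not Noetherian, since $xC/x^2C\cong k[y,(y-1)^{-1}]$ is not a finite $D$-module.
\end{exm}

The last example shows that ``normal'' cannot be replaced by ``reduced'' in Theorem~\ref{normal}.

\begin{exm}
Let $X$ be the complement of the line $x=u=0$ in $\Spec k[x,u,w]/(uw)$, and let $\Gm$ act by scaling $u$. A function on $X$ is a pair of elements of $k[x,u]$ and $k[x,x^{-1},w]$ that agree along $u=w=0$. So the ring of invariants is the domain
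\[
B=k[x]+w\,k[x,x^{-1},w] .
\]
The ideal $xB$ is maximal, and the fiber of $X\to\Spec B$ over it is a single orbit. The local ring at $xB$ is not Noetherian, because $w\in\bigcap_nx^nB$.
\end{exm}

\end{document}
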